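\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{coro}[lemma]{Corollary}
\newtheorem{theo}[lemma]{Theorem}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Virtually trivial flat bundles by covering space theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chatterji, Mislin and Pittet proved that the flat principal bundles of a connected complex Lie group, over finite $CW$-complexes, are all virtually trivial exactly when the radical of the group has a simply connected derived subgroup, and that this can be read off from the real characteristic classes. We give a proof which needs no \'etale homotopy theory, no completion of spaces and no bounded cohomology. It rests on obstruction theory, on the Riemann existence theorem and on the $p$-adic inverse function theorem. The Deligne--Sullivan theorem is reproved along the way.
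\end{abstract}
\maketitle

\section{Introduction}

Let $G$ be a Lie group, and write $G^\delta$ for the same group made discrete. A principal $G$-bundle over a connected $CW$-complex $X$ is {\sl flat} if its classifying map has the form
\[
X\to B\pi_1(X)\xrightarrow{B\rho}BG
\]
for a homomorphism $\rho:\pi_1(X)\to G$, called the holonomy. This amounts to a factorization through $BG^\delta\to BG$. A bundle is {\sl virtually trivial} if some finite covering of the base trivializes it.

\emph{For which connected $G$ does flatness force virtual triviality, when the base is a finite complex?}

Deligne and Sullivan \cite{DS} showed that $GL(N,\C)$ is such a group, and Goldman \cite{Gol} settled the question for solvable groups. For complex groups the answer is due to Chatterji, Mislin and Pittet \cite[Theorem 1.1]{CMP}. In the statement, $[R,R]$ carries its Lie group topology.

\begin{theo}\label{main}
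For a connected complex Lie group $G$ with radical $R$, each of the following properties implies the other three.
\begin{enumerate}
\item All flat principal $G$-bundles over finite $CW$-complexes are virtually trivial.
\item $H^i(BG,\R)\to H^i(BG^\delta,\R)$ vanishes for every $i>0$.
\item $H^2(BG,\R)\to H^2(BG^\delta,\R)$ vanishes.
\item $[R,R]$ is simply connected.
\end{enumerate}
\end{theo}

The proof in \cite{CMP} treats semisimple groups by the method of \cite{DS}. It passes to a Chevalley group scheme, compares \'etale homotopy types in zero and in positive characteristic, and assembles the result with Sullivan's completions and Hasse principle \cite{Sul}. The Hasse principle also underlies the recent extension of \cite{DS} by Iyer and Simpson \cite{IS}. To go from semisimple groups to all groups, \cite{CMP} combines the boundedness theorem of \cite{CCMP} with Gromov's Mapping Theorem.

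We give a proof which uses none of these results, nor the theorem of Deligne and Sullivan, nor Chern--Weil theory. Besides textbook facts on algebraic topology, Lie groups and varieties, it needs two classical theorems.
\begin{itemize}
\item[(A)] {\sl Riemann existence} \cite[XII, Th\'eor\`eme 5.1]{SGA1}. For a complex algebraic variety $U$, passing to complex points is an equivalence from finite \'etale covers of $U$ to finite covering spaces of $U$ in the classical topology.
\item[(B)] {\sl The inverse function theorem} \cite[Part II, Chapters II--III]{SerLie}. An \'etale morphism of smooth varieties over the field $\C_p$ of $p$-adic complex numbers is a local homeomorphism on $\C_p$-points, for the $p$-adic topology.
\end{itemize}

The argument for semisimple $G$ runs as follows. The space $BG$ is glued from the varieties $G^k$. We replace each $G^k$ by a finite covering of a Zariski neighbourhood of the identity. In the limit this kills all cohomology with finite coefficients, so obstruction theory reduces the universal bundle to a list of integral cohomology classes. By (A) and (B), the coverings have sections $p$-adically near the identity. Hence the reduction applies to flat bundles whose holonomy lies in a deep congruence subgroup. The transfer shows that the integral classes then have $p$-power order, and for large $p$ they vanish. For general $G$, the five-term exact sequence takes the place of bounded cohomology.

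Several ingredients are borrowed. Congruence coverings come from \cite{DS}. The choice of a prime avoiding the torsion of the base, and the final reduction to the radical, come from \cite{CMP}, the latter building on \cite{Gol}. Lemma \ref{artin} combines Artin's good neighbourhoods \cite{Art} with Serre's good groups \cite[I.2.6]{SerGal}. Mapping a congruence subgroup to \'etale neighbourhoods of the identity in the nerve is an idea from Suslin's work on local fields \cite{Sus}, and the $p$-adic continuity of \'etale Chern classes is a related known phenomenon (see \cite{HK}). Lemma \ref{congruence} is a standard embedding argument (cf.\ \cite{Cas}). Our contribution is to combine these with Lemma \ref{section} into a direct integral argument.

The proof also covers the amenable case \cite[Corollary 1.2]{CMP}, with no need to complexify the radical.

\begin{coro}\label{amenable}
Properties {\rm (1)--(4)} are also equivalent when $G$ is a connected amenable Lie group.
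\end{coro}

Section \ref{sec:ss} deals with semisimple groups and Section \ref{sec:rad} with bundles which reduce to the radical. Theorem \ref{main} is proved in Section \ref{sec:main} and Corollary \ref{amenable} in Section \ref{sec:am}.

\section{The semisimple case}\label{sec:ss}

In this section $G\subset GL(N,\C)$ is a connected reductive algebraic group. Every connected complex semisimple Lie group is of this kind. Spaces have the homotopy type of $CW$-complexes. Recall that for a $d$-sheeted covering, pull-back followed by transfer is multiplication by $d$ on the cohomology of the base. We fix an \emph{even} integer $n\ge4$, which will later exceed the dimension of the base.

Call an inverse system $(Z_\alpha)$ of connected spaces, indexed by a directed set, {\sl acyclic} if
\[
\varinjlim H^i(Z_\alpha,A)=0\quad\text{for all $i>0$ and all finite abelian groups $A$.}
\]
By the coefficient sequences, it suffices to check this for $A=\Z/\ell$ with $\ell$ prime. In an acyclic system, an integral class of positive degree becomes divisible by any prescribed positive integer at some later stage.

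\begin{lemma}\label{lift}
Let $E\to E'$ be a map of simply connected spaces whose homotopy fibre $F$ has $\bigoplus_i\pi_i(F)$ finite, and let $(Z_\alpha)$ be acyclic. For every map $Z_\alpha\to E'$ there is $\beta\ge\alpha$ such that $Z_\beta\to Z_\alpha\to E'$ lifts to $E$ up to homotopy.
\end{lemma}

\begin{proof}
The map $E\to E'$ is a finite tower of principal fibrations with fibres $K(\pi_i(F),i)$, $i\ge1$ \cite[Theorem 4.71]{Hat}. At each step the obstruction lies in $H^{i+1}(-,\pi_i(F))$, and we kill it by increasing the index.
\end{proof}

Let $Y$ be the Postnikov section of $BG$ which retains the homotopy groups of degree less than $n$. A $G$-bundle over a complex of dimension less than $n$ is trivial if and only if its map to $Y$ is null-homotopic.

\begin{lemma}\label{section}
There are a finite product $K=\prod_jK(\Z,d_j)$ with $2\le d_j<n$, an integer $m\ge1$, and maps
\[
K\xrightarrow{\ s\ }Y\xrightarrow{\ c\ }K
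\]
such that $c\circ s$ is homotopic to multiplication by $m$, and $s$ satisfies the hypothesis of Lemma \ref{lift}.
\end{lemma}

\begin{proof}
The ring $H^*(BG,\Q)$ is polynomial on finitely many integral classes of even degree. They define a rational homotopy equivalence from $BG$ to a product of spaces $K(\Z,d_j)$. Taking Postnikov sections gives a rational equivalence $c:Y\to K$. Both $\bigoplus_i\pi_i(Y)$ and $\bigoplus_i\pi_i(K)$ are finitely generated, so any rational equivalence between $Y$ and $K$ satisfies the hypothesis of Lemma \ref{lift}.

Regard $K$ as a topological abelian group, and write $[a]$ for multiplication by $a$. Take copies $K_a$ of $K$, indexed by the positive integers under divisibility, with the maps $[b]:K_{ab}\to K_a$. This system is acyclic. Indeed, let $I=H^{>0}(K,\Z/\ell)$. As $[\ell]$ is the diagonal followed by $\ell$-fold addition, the K\"unneth formula gives $[\ell]^*u\equiv\ell u=0$ modulo $I^2$ for $u\in I$. Hence $[\ell^r]^*I\subset I^{2^r}$, which is zero in degrees less than $2^r$.

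Lemma \ref{lift}, applied to $c$ and to the identity map $K_1\to K$, now gives $m$ and $s$ with $c\circ s\simeq[m]$. Since $c$ and $[m]$ are rational equivalences, so is $s$.
\end{proof}

Our second acyclic system comes from algebraic geometry. Varieties carry the classical topology unless another one is named.

\begin{lemma}\label{artin}
Every Zariski neighbourhood of $0\in\C^d$ contains an aspherical Zariski open neighbourhood $U$ of $0$ whose pointed connected finite coverings form an acyclic system.
\end{lemma}

\begin{proof}
We use induction on $d$, the case $d=0$ being trivial. We may assume that the given neighbourhood is $\{P\ne0\}$, with $P$ a square-free polynomial of degree $r\geq1$. By Bertini's theorem, a general line through $0$ meets $\{P=0\}$ in $r$ distinct points. Choose linear coordinates $(v,t)\in\C^{d-1}\times\C$ in which such a line is the $t$-axis. As a polynomial in $t$, $P(v,t)$ then has degree $r$ and constant leading coefficient, and its discriminant is non-zero at $v=0$. By induction, choose a neighbourhood $U'\subset\C^{d-1}$ as in the lemma on which the discriminant does not vanish. Put
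\[
U=\{(v,t): v\in U',\ P(v,t)\neq0\}.
\]
Then $U\to U'$ is a fibre bundle whose fibre is a plane with $r$ punctures. It has the continuous section $t=1+\max\{|\zeta|:P(v,\zeta)=0\}$. So $U$ is aspherical and $\pi_1(U)\cong\Phi\rtimes\Pi$, with $\Phi$ free of rank $r$ and $\Pi=\pi_1(U')$.

Every subgroup of finite index contains one of the form $\Phi_0\rtimes\Pi_0$, where $\Phi_0\subset\Phi$ and $\Pi_0\subset\Pi$ have finite index and $\Phi_0$ is characteristic. Take the direct limit of the spectral sequences
\[
H^i(\Pi_0,H^j(\Phi_0,\Z/\ell))\Rightarrow H^{i+j}(\Phi_0\rtimes\Pi_0,\Z/\ell).
\]
The rows $j\ge2$ are zero because $\Phi_0$ is free. The row $j=1$ is killed on replacing $\Phi_0$ by $\Phi_0^\ell[\Phi_0,\Phi_0]$. In the row $j=0$, the terms with $i>0$ vanish in the limit by the choice of $U'$.
\end{proof}

The nerve of $G$ consists of the varieties $G^k$, pointed by the identity $1$, and the face maps $\partial_0,\dots,\partial_k:G^k\to G^{k-1}$, which drop an outer entry or multiply two adjacent ones. We use the model
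\[
BG=\Bigl(\coprod_{k\geq0}G^k\times\Delta^k\Bigr)\Big/(\text{face identifications})
\]
\cite[Appendix A]{Seg}, and write $B_nG$ for the part with $k\le n$. For a discrete group $\Gamma$, the space $B_n\Gamma$ is the $n$-skeleton of $B\Gamma$.

The big Bruhat cell is a Zariski neighbourhood of $1\in G$ isomorphic to an open subset of an affine space. So Lemma \ref{artin} applies to $1\in G^k$. Starting from the point $U_0=G^0$, choose successively, for $k=1,\dots,n$, a neighbourhood
\[
1\in U_k\subset\bigcap_i\partial_i^{-1}(U_{k-1})
\]
as in that lemma. A {\sl covering} $W$ of $(U_k)$ is a family of pointed connected finite coverings $(W_k,w_k)\to(U_k,1)$, $0\le k\le n$, such that every face map lifts to a pointed map $\partial_i:W_k\to W_{k-1}$. Pointed lifts are unique, so they satisfy the face identities. Gluing the spaces $W_k\times\Delta^k$ therefore gives a connected space with a map
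\[
\|W\|\to B_nG\subset BG.
\]

To give $W$ is to give subgroups of finite index $H_k\subset\pi_1(U_k,1)$ with $(\partial_i)_*H_k\subset H_{k-1}$. Any family of subgroups of finite index can be shrunk to such a family, by induction on $k$. Thus the coverings $W$ form a directed set, and for each $k$ the $W_k$ are cofinal among the pointed connected finite coverings of $U_k$.

\begin{lemma}\label{acyclic}
The system of spaces $\|W\|$ is acyclic.
\end{lemma}

\begin{proof}
Filtering by $k$ gives spectral sequences
\[
E_1^{k,j}=H^j(W_k,A)\Rightarrow H^{k+j}(\|W\|,A),\qquad 0\le k\le n.
\]
For finite $A$, only the row $j=0$ remains in the direct limit, by the choice of the $U_k$. This row is the complex
\[
A\xrightarrow{0}A\xrightarrow{1}A\xrightarrow{0}\cdots\xrightarrow{1}A
\]
in degrees $0,\dots,n$. The last map is the identity because $n$ is even, so there is no cohomology in positive degree.
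\end{proof}

A field isomorphism $\C\cong\C_p$ puts an absolute value $|\cdot|_p$ on $\C$, and a $p$-adic topology on every complex variety. Given such an isomorphism, a subgroup $\Gamma\subset G$ and $0<\eps\le1$, consider the congruence subgroup
\[
\Gamma_\eps=\{g\in\Gamma:\text{all entries $a$ of $g-1$ satisfy $|a|_p<\eps$}\},
\]
regarded as a discrete group. The next lemma is the heart of the proof.

\begin{lemma}\label{key}
For every covering $W$ and all sufficiently small $\eps$, the map $B_n\Gamma_\eps\to BG$ lifts to a map
\[
\sigma_W:B_n\Gamma_\eps\to\|W\|.
\]
If $W'$ dominates $W$, then $\sigma_{W'}$ followed by $\|W'\|\to\|W\|$ agrees with $\sigma_W$ on $B_n\Gamma_{\eps'}$ for all sufficiently small $\eps'$.
\end{lemma}

\begin{proof}
By (A), each $W_k\to U_k$ is an \'etale morphism of varieties. The maps $\partial_i:W_k\to W_{k-1}$ are algebraic as well, since they correspond to maps $W_k\to\partial_i^*W_{k-1}$ of coverings of $U_k$. So are the maps $W'_k\to W_k$. All these maps are therefore $p$-adically continuous.

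By (B), $W_k\to U_k$ has a $p$-adically continuous section $\sigma_k$, defined on a $p$-adic neighbourhood of $1\in G^k$, with $\sigma_k(1)=w_k$. The maps $\partial_i\sigma_k$ and $\sigma_{k-1}\partial_i$ both lift $\partial_i$ and both send $1$ to $w_{k-1}$. As $W_{k-1}\to U_{k-1}$ is injective $p$-adically near $w_{k-1}$, they agree $p$-adically near $1$. For the same reason, the sections for $W'$ project to those for $W$ near $1$.

Any $p$-adic neighbourhood of $1\in G^k$ contains $(\Gamma_\eps)^k$ for small $\eps$, and only finitely many $k$ are involved. We obtain maps $\sigma_k:(\Gamma_\eps)^k\to W_k$ commuting with the face maps. They are continuous for the classical topology on $W_k$, because their domains are discrete. They glue to the required map $\sigma_W$.
\end{proof}

\begin{lemma}\label{congruence}
Let $\Gamma\subset G$ be finitely generated. For all but finitely many primes $p$, the isomorphism $\C\cong\C_p$ can be chosen so that each $\Gamma_\eps$ has finite index in $\Gamma$ and $p$-power index in $\Gamma_1$.
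\end{lemma}

\begin{proof}
Take the entries of a finite symmetric generating set. By Noether normalization over $\Q$, they are integral over a ring $\Z[1/b][t_1,\dots,t_r]$, with $b\ge1$ an integer and $t_1,\dots,t_r\in\C$ algebraically independent. Let $p\nmid b$, and send the $t_i$ to algebraically independent elements of $\Z_p$. This extends to an isomorphism $\C\cong\C_p$, since both fields are algebraically closed with the cardinality of the continuum.

Now $\Gamma\subset GL(N,\mathcal O)$, where $\mathcal O$ is the ring of integers of a finite extension of $\Q_p$. Let $\mathfrak m$ be its maximal ideal. Then $\Gamma_\eps$ is the kernel of reduction modulo $\mathfrak m^a$, for some $a\geq1$. So $\Gamma/\Gamma_\eps$ is finite, and $\Gamma_1/\Gamma_\eps$ embeds in $1+M_N(\mathfrak m/\mathfrak m^a)$, whose order is a power of $p$.
\end{proof}

\begin{prop}\label{semisimple}
If $G$ is a connected complex reductive algebraic group, then flat principal $G$-bundles over finite $CW$-complexes are virtually trivial.
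\end{prop}

\begin{proof}
Let the base $X$ be connected, and take $n>\dim X$. Let $\rho$ be the holonomy, $\Gamma$ its image, and $f:X\to Y$ the map induced by the bundle. With $K,s,c,m$ as in Lemma \ref{section}, we identify
\[
[Z,K]=\bigoplus_jH^{d_j}(Z,\Z).
\]
By Lemmas \ref{lift} and \ref{acyclic}, there are a covering $W$ and a class $z\in[\|W\|,K]$ such that $\|W\|\to BG\to Y$ is homotopic to $s\circ z$.

Let $e$ be the order of the torsion subgroup of $[X,K]$. Choose a prime $p\nmid em$ and an isomorphism $\C\cong\C_p$ as in Lemma \ref{congruence}. Fix $\eps$ so small that $\sigma_W$ is defined, and put
\[
y=\sigma_W^*z\in[B_n\Gamma_\eps,K]=[B\Gamma_\eps,K];
\]
the last equality holds because $d_j<n$.

We claim that $y$ is divisible by every positive integer $q$ prime to $p$. By Lemma \ref{acyclic}, $z$ becomes divisible by $q$ on some $\|W'\|$. By Lemma \ref{key}, the restriction of $y$ to some subgroup $\Gamma_{\eps'}\subset\Gamma_\eps$ is then divisible by $q$. This subgroup has index $p^a$ for some $a$, so the transfer shows that $p^ay$ is divisible by $q$. Hence so is $y$.

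Let $\beta:X'\to X$ be the finite covering defined by $\rho^{-1}(\Gamma_\eps)$. Its holonomy gives a cellular map $X'\to B_n\Gamma_\eps$. Let $x\in[X',K]$ be the pull-back of $y$. By construction,
\[
f\circ\beta\simeq s\circ x,\qquad\text{and therefore}\qquad\beta^*(c\circ f)=mx.
\]
The abelian group $[X',K]$ is finitely generated and $x$ is divisible by all positive integers prime to $p$. So the order of $x$ is a power of $p$. In particular $\beta^*(c\circ f)$ is torsion, and by the transfer $c\circ f\in[X,K]$ is torsion too. It is thus killed by $e$, which gives $emx=0$. As $p\nmid em$, we conclude that $x=0$. Hence $f\circ\beta$ is null-homotopic, and the bundle is trivial over $X'$.
\end{proof}

\section{Bundles which reduce to the radical}\label{sec:rad}

The following is a condensed form of \cite[Lemmas 3.1 and 4.1]{CMP}, and we include its short proof.

\begin{lemma}\label{radical}
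Let $G$ be a connected Lie group with radical $R$, and let $f:X\to BG$ classify a bundle over a finite connected complex. If the associated $G/R$-bundle is trivial and $f^*$ vanishes on $H^2(BG,\R)$, then the bundle is virtually trivial.
\end{lemma}

\begin{proof}
The map $f$ lifts to $\kappa:X\to BR$. Since $R$ is homotopy equivalent to a torus, $\pi_1(R)$ is free abelian and $\kappa$ is a class in $H^2(X,\pi_1(R))$. Since $\pi_2(G/R)=0$, the group $\pi_1(R)$ injects into $\pi_1(G)=H_2(BG,\Z)$. By hypothesis the image of $H_2(X,\Z)$ in $H_2(BG,\Z)$ is torsion, so $\kappa_*:H_2(X,\Z)\to\pi_1(R)$ is zero. Therefore
\[
\kappa\in\operatorname{Ext}(H,\pi_1(R))\subset H^2(X,\pi_1(R)),\qquad H=H_1(X,\Z).
\]
Choose $k\ge1$ with $kH$ free abelian, and let $X'$ be the finite covering defined by the kernel of $\pi_1(X)\to H/kH$. The map $H_1(X',\Z)\to H$ factors through $kH$, so it induces zero on $\operatorname{Ext}$. Thus $\kappa$ vanishes on $X'$.
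\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec:main}

One more lemma is needed. The link between commutators in the universal cover and degree two classes goes back to Milnor \cite{Mil} and Goldman \cite{Gol}, and the Levi decomposition is used as in \cite[Section 4]{CCMP}.

\begin{lemma}\label{two}
Let $G$ be a connected Lie group with radical $R$, and suppose that the universal cover $S$ of $G/R$ has finite centre. Then properties {\rm(3)} and {\rm(4)} are equivalent for $G$.
\end{lemma}

\begin{proof}
Let $\tilde G$ be the universal cover of $G$, with central subgroup $D=\pi_1(G)$. Compare the fibrations
\[
BD\to B\tilde G^\delta\to BG^\delta,\qquad BD\to B\tilde G\to BG.
\]
As $B\tilde G$ is $2$-connected, the transgression $\Hom(D,\R)\to H^2(BG,\R)$ of the second one is an isomorphism. By naturality, the map in (3) is identified with the last arrow of the exact sequence
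\[
\Hom(\tilde G^\delta,\R)\to\Hom(D,\R)\to H^2(BG^\delta,\R)
\]
of the first one. Since $\R$ is divisible, a homomorphism $D\to\R$ extends to $\tilde G^\delta$ exactly when it kills $D\cap[\tilde G,\tilde G]$. So (3) says that \emph{$D\cap[\tilde G,\tilde G]$ is a torsion group}.

Write $\tilde G=\tilde R\rtimes S$, with $\tilde R$ the simply connected radical. The group $M=[\tilde R,\tilde R]$ is closed, simply connected and nilpotent, hence torsion-free, and $V=\tilde R/M$ is a vector group. Moreover $M$ covers $[R,R]$ with kernel $D\cap M$. So (4) says that \emph{$D\cap M$ is trivial}. It follows at once that (3) implies (4).

Conversely, let $g\in D\cap[\tilde G,\tilde G]$. The image of $g$ in $S$ is central, so $g^k\in\tilde R$ for some $k\ge1$. As $g^k$ is central, its image $v\in V$ lies in the subspace $V^S$ of fixed vectors. By complete reducibility there is an $S$-equivariant linear projection $V\to V^S$. It defines a homomorphism $\tilde R\rtimes S\to V^S$, trivial on $S$, which sends $g^k$ to $v$. This homomorphism kills commutators, so $v=0$ and $g^k\in D\cap M$. Under (4) we get $g^k=1$, which proves (3).
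\end{proof}

\noindent{\bf Proof of Theorem \ref{main}.}
The group $G/R$ and its universal cover are complex semisimple. They are therefore linear algebraic, with finite centre, and Lemma \ref{two} gives $(3)\Leftrightarrow(4)$.

Assume (1), and let $u\in H^i(BG,\R)$ with $i>0$. On each finite connected subcomplex of $BG^\delta$, the class $u$ vanishes after a finite covering. By the transfer it vanishes on the subcomplex itself. Every cycle of $BG^\delta$ lies in such a subcomplex, so $u$ maps to zero in $H^i(BG^\delta,\R)$. This proves (2), of which (3) is a special case.

Finally assume (3), and consider a flat $G$-bundle over a finite connected complex. The associated $G/R$-bundle is flat, so by Proposition \ref{semisimple} it is trivial over a finite connected covering $X'$. The classifying map $X'\to BG$ factors through $BG^\delta$, so it vanishes on $H^2(BG,\R)$. By Lemma \ref{radical}, the $G$-bundle becomes trivial on a finite covering of $X'$. This proves (1).
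\hfill$\square$

\section{Proof of Corollary \ref{amenable}}\label{sec:am}

The proof just given uses two facts about $Q=G/R$: its universal cover has finite centre, and flat $Q$-bundles over finite complexes are virtually trivial. If $G$ is amenable, then $Q$ is compact semisimple \cite[Corollary 4.1.9]{Zim}. The first fact is then Weyl's theorem. The second follows from Proposition \ref{semisimple}, because the inclusion of $Q$ in its complexification is a homotopy equivalence.
\hfill$\square$

\end{document}
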